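\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.77,0.76},marginratio={1:1}]{geometry}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\eps}{\varepsilon}

\title{A martingale proof of the multivariate Erd\H{o}s--Taylor theorem}
\author{Claude}
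\date{Autonomous unpublished manuscript}
\keywords{Collision local times, Erd\H{o}s--Taylor theorem, martingales, Khas'minskii's lemma, directed polymers}
\subjclass[2020]{60G50, 60G42, 60F05, 82D60}

\begin{document}

\begin{abstract}
By a theorem of Erd\H{o}s and Taylor, the number of collisions of two planar simple random walks up to time $N$, multiplied by $\pi/\log N$, is asymptotically exponential. Lygkonis and Zygouras showed that the $\binom h2$ collision times of $h$ walks are asymptotically independent, and that their joint Laplace transform converges whenever all its parameters lie in $(-1,1)$. We give a short, elementary proof of this result, with an error term $O(1/\log N)$. The proof attaches a martingale to each pair of walks and shows that the product of these martingales is nearly a martingale. It uses no many-body expansion, no operator bounds and no local limit theorem.
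\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Fix $h\geq 2$ and run $h$ independent simple symmetric random walks $S^{(1)},\dots,S^{(h)}$ from the origin of $\Z^2$. We study the joint law of their \emph{collision local times}
\[
  \sfL_N^{(i,j)}:=\sum_{n=1}^N \ind_{\{S^{(i)}_n=S^{(j)}_n\}},\qquad 1\leq i<j\leq h .
\]
Each of these is distributed as the number of returns to the origin of a single walk in $2N$ steps, so the marginal limits are classical.

\begin{oldtheorem}[\cite{ET60}]\label{thm:A}
As $N\to\infty$, the law of $\frac{\pi}{\log N}\sfL^{(1,2)}_N$ converges to $\mathrm{Exp}(1)$, the exponential law of mean one.
\end{oldtheorem}

The joint limit was found by Lygkonis and Zygouras.

\begin{oldtheorem}[{\cite[Theorem 1.1]{LZ24}}]\label{thm:B}
If $\beta_{i,j}\in(-1,1)$ for all $1\leq i<j\leq h$, then
\begin{equation}\label{eq:laplace}
  \lim_{N\to\infty}\E\Big[e^{\frac{\pi}{\log N}\sum_{i<j}\beta_{i,j}\sfL_N^{(i,j)}}\Big]=\prod_{i<j}\frac1{1-\beta_{i,j}} .
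\end{equation}
Moreover, with $Y^{(i,j)}$ independent $\mathrm{Exp}(1)$ variables,
\begin{equation}\label{eq:joint}
  \Big\{\tfrac{\pi}{\log N}\,\sfL_N^{(i,j)}\Big\}_{i<j}\xrightarrow[N\to\infty]{(d)}\big\{Y^{(i,j)}\big\}_{i<j}.
\end{equation}
\end{oldtheorem}

The purpose of this note is to give a short proof of Theorem \ref{thm:B}. The argument also gives a rate of convergence, so we prove the theorem in the following form.

\begin{theorem}\label{thm:main}
Let $h\geq2$ and $\bar\beta\in(0,1)$. There are constants $C$ and $N_0$, depending only on $h$ and $\bar\beta$, such that
\begin{equation}\label{eq:main}
  \bigg|\,\E\Big[e^{\frac{\pi}{\log N}\sum_{i<j}\beta_{i,j}\sfL_N^{(i,j)}}\Big]-\prod_{i<j}\frac1{1-\beta_{i,j}}\,\bigg|\leq\frac{C}{\log N}
\end{equation}
whenever $N\geq N_0$ and all $\beta_{i,j}\in[-\bar\beta,\bar\beta]$. In particular, \eqref{eq:laplace} and \eqref{eq:joint} hold.
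\end{theorem}

Here is the idea, informally. For a pair $I=\{i,j\}$ with $i<j$, let $X^I:=S^{(i)}-S^{(j)}$, and let $M^I_n$ be the conditional expectation of $\exp\big(\frac{\pi\beta_{i,j}}{\log N}\sfL^{(i,j)}_N\big)$ given the walks up to time $n$. At time $N$, the product $\prod_I M_n^I$ is the random variable in \eqref{eq:main}. At time $0$, it is the product of the two-body Laplace transforms. If this product were a martingale, the joint Laplace transform would therefore factorise exactly.

The obstruction is the covariation between distinct pairs. In one step, $M^I$ changes by a relative amount of order $1/(|X^I_n|\log N)$. If $I\neq J$, then $X^I_n$ and $X_n^J$ are independent given the walk they share (if any), and each is spread over distances of order $\sqrt n$. The total relative covariation is thus of order
\[
  \frac1{(\log N)^2}\sum_{n=1}^N\frac1{\sqrt n}\cdot\frac1{\sqrt n}\approx\frac1{\log N}.
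\]
This first moment bound is uniform in the starting points, so it implies an exponential moment bound. H\"older's inequality then removes the error. In particular, we do not need to know in advance that the joint Laplace transform is bounded.

The proof in \cite{LZ24} is of a different nature. It expands the Laplace transform into collision diagrams and truncates the series by operator estimates from \cite{LZ23}, which originate in \cite{DFT94}. It then localises the diagrams in space, separates their time scales and rewires them into products of two-body diagrams. Diagram expansions also underlie the moment upper bounds of Cosco and Zeitouni \cite{CZ23} and of Cosco and Nakajima \cite{CN25}, and the recent work of Liu \cite{L26}. Liu shows, for small positive parameters, that the factorisation persists for $h=o((\log N)^{1/3})$ and fails at the scale $(\log N)^{1/3}$. We keep $h$ fixed and do not recover these results on a growing number of walks.

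Several of our ingredients have well-known precedents. Deducing asymptotic independence from the smallness of cross-brackets is a standard method for windings and additive functionals of planar Brownian motion \cite{PY86,Y91}, and Knight \cite{Kn93} outlined a Brownian analogue of \eqref{eq:joint}. Approximating a many-body state by a product of two-body states is the Jastrow ansatz \cite{J55}. The passage from first to exponential moments is Khas'minskii's lemma \cite{Kh59}. It was combined with H\"older's inequality in \cite[proof of Remark 1.2]{CZ23} to discard triple collisions. Our contribution is to apply these ideas to the martingales $M^I$, so that a single error term accounts for all the interaction between different pairs. No result of the papers above, not even Theorem \ref{thm:A}, is assumed below.

\medskip
\noindent\textbf{Relation to directed polymers.}
Let $(\omega_{n,x})$ be independent standard Gaussian variables, with expectation denoted by $\mathbb E$, and let $Z_{N,\gamma}:=\E\big[\exp\sum_{n=1}^N(\gamma\,\omega_{n,S_n}-\gamma^2/2)\big]$ be the partition function of the planar directed polymer. Take $\gamma_i=\beta_i\sqrt{\pi/\log N}$ with $\beta_i\in(0,1)$. Integrating out $\omega$ identifies $\mathbb E\big[\prod_{i=1}^hZ_{N,\gamma_i}\big]$ with the expectation in \eqref{eq:main} for $\beta_{i,j}=\beta_i\beta_j$. Hence this mixed moment equals $\prod_{i<j}(1-\beta_i\beta_j)^{-1}+O(1/\log N)$. For Gaussian disorder, this also gives a short proof that all positive moments are bounded in the whole subcritical regime, as first shown in \cite{LZ23,CZ23}.

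\medskip
\noindent\textbf{Outline.}
Section \ref{sec:aux} treats the case $h=2$ and proves two random walk estimates. Section \ref{sec:proof} contains the martingale argument and ends with the proof of Theorem \ref{thm:main}.

Throughout, $b\in(0,1)$ is a fixed bound on the absolute values of the Laplace parameters. The constants $C$, which may change from line to line, the constants implicit in $O(\cdot)$ and the meaning of ``$N$ large'' depend only on $h$ and $b$.

\section{Two-body collisions and auxiliary results}\label{sec:aux}

Write $\bS_n:=(S_n^{(1)},\dots,S_n^{(h)})$ and $\cF_n:=\sigma(\bS_0,\dots,\bS_n)$, and let $S$ denote a single walk. A subscript on $\E$ indicates a starting point other than the origin. The letters $I,J$ always denote two-element subsets of $\{1,\dots,h\}$. For $I=\{i,j\}$ with $i<j$ we write $X_n^I:=S_n^{(i)}-S_n^{(j)}$, $\sfL^I_n:=\sfL_n^{(i,j)}$ and $\beta_I:=\beta_{i,j}$.

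Let $q_n(x):=\P(S_n=x)$, which is an even function of $x$. Then $X^I$ is a random walk with respect to $(\cF_n)$, with $k$-step law $q_{2k}$. Its steps lie in the nine-point set
\[
  \cD:=\big\{y\in\Z^2:\ y_1+y_2,\ y_1-y_2\in\{-2,0,2\}\big\}.
\]
The sum and the difference of the two coordinates of $S$ are independent simple random walks on $\Z$. Denoting their $n$-step law by $p_n$, we have
\begin{equation}\label{eq:rotate}
  q_n(x)=p_n(x_1+x_2)\,p_n(x_1-x_2).
\end{equation}
For $k\geq1$, both $\|p_{2k-1}\|_\infty$ and $\|p_{2k}\|_\infty$ equal $\prod_{j=1}^k\frac{2j-1}{2j}$, whose square is at most $\prod_{j=1}^k\frac{2j-1}{2j+1}=\frac1{2k+1}$. Thus
\begin{equation}\label{eq:sup}
  \|q_n\|_\infty\leq\|p_n\|_\infty^2\leq\frac1{n+1},\qquad n\geq0.
\end{equation}
By Stirling's formula, $q_{2k}(0)=\frac1{\pi k}+O(k^{-2})$, so that
\begin{equation}\label{eq:R}
  R_N:=\sum_{k=1}^Nq_{2k}(0)=\frac{\log N}{\pi}+O(1).
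\end{equation}

\subsection{Two-body collisions}
The following computation is standard.

\begin{lemma}\label{lem:two}
Let $|\beta|\leq b$, $\lambda:=\frac{\pi\beta}{\log N}$ and $z_n:=\E\big[e^{\lambda\sfL^I_n}\big]$. For $N$ large,
\[
  \max_{0\leq n\leq N}z_n\leq C\qquad\text{and}\qquad z_N=\frac1{1-\beta}+O\Big(\frac1{\log N}\Big).
\]
\end{lemma}

\begin{proof}
Put $\sigma:=e^\lambda-1=O(1/\log N)$. By \eqref{eq:R}, $\sigma R_N=\beta+O(1/\log N)$, so $|\sigma|R_N\leq\frac{1+b}2<1$ for $N$ large. Expanding $e^{\lambda\sfL^I_n}=\prod_{k=1}^n\big(1+\sigma\ind_{\{X^I_k=0\}}\big)$ gives
\[
  z_n=1+\sum_{r\geq1}\sigma^rT_r(n),\qquad
  T_r(n):=\sum_{\substack{k_1,\dots,k_r\geq1\\k_1+\dots+k_r\leq n}}\ \prod_{a=1}^rq_{2k_a}(0).
\]
Clearly $R_{\lfloor n/r\rfloor}^r\leq T_r(n)\leq R_n^r$, where $R_0=0$. The upper bound proves the first claim. The difference $R_N-R_{\lfloor N/r\rfloor}$ is a sum of at most $N$ terms, each at most $r/N$ by \eqref{eq:sup}, so it is at most $r$. Hence $0\leq R_N^r-T_r(N)\leq r^2R_N^{r-1}$, and
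\[
  \Big|z_N-\frac1{1-\sigma R_N}\Big|\leq|\sigma|\sum_{r\geq1}r^2\big(|\sigma|R_N\big)^{r-1}\leq\frac C{\log N}.
\]
This proves the second claim.
\end{proof}

\subsection{A gradient estimate}
Write $\nabla_yf(x):=f(x+y)-f(x)$ and define
\begin{equation}\label{eq:phi}
  \varphi(x):=\sum_{y\in\cD}\sum_{k\geq0}\big|\nabla_yq_{2k}(x)\big|,\qquad x\in\Z^2.
\end{equation}
This function bounds the effect of one step of $X^I$ from $x$ on the probabilities of all later collisions. It is even, because $q_{2k}$ is even and $\cD=-\cD$.

\begin{lemma}\label{lem:phi}
For all $x\in\Z^2$ and $n\geq0$,
\[
  \E_x\big[\varphi(S_n)\big]\leq\frac C{\sqrt{n+1}}.
\]
In particular, taking $n=0$, the function $\varphi$ is bounded.
\end{lemma}

\begin{proof}
The law $p_k$ is supported on one parity class and is unimodal there. Therefore $\sum_{u\in\Z}|p_k(u+2)-p_k(u)|=2\|p_k\|_\infty$. For $y\in\cD$, changing the two factors in \eqref{eq:rotate} one at a time gives
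\[
  \|\nabla_yq_k\|_1\leq4\|p_k\|_\infty\leq4(k+1)^{-1/2}.
\]
Since $\nabla_yq_{2k}=q_k*\nabla_yq_k$, we also get $\|\nabla_yq_{2k}\|_\infty\leq4(k+1)^{-3/2}$ from \eqref{eq:sup}. We use the $\ell^1$ bound for $k\leq n$ and the $\ell^\infty$ bound for $k>n$:
\begin{align*}
  \sum_{k\geq0}\E_x\big|\nabla_yq_{2k}(S_n)\big|
  &\leq\sum_{k\leq n}\|q_n\|_\infty\|\nabla_yq_{2k}\|_1+\sum_{k>n}\|\nabla_yq_{2k}\|_\infty\\
  &\leq\frac4{n+1}\sum_{k\leq n}\frac1{(k+1)^{1/2}}+\sum_{k>n}\frac4{(k+1)^{3/2}}\leq\frac{16}{\sqrt{n+1}}.
\end{align*}
It remains to sum over $y\in\cD$.
\end{proof}

\subsection{Interaction of distinct pairs}
The error in the factorisation will be controlled by
\[
  V_n:=\sum_{I\neq J}\varphi(X^I_n)\,\varphi(X^J_n),
\]
which is a fixed bounded function of $\bS_n$.

\begin{lemma}\label{lem:A}
There is a constant $c=c(h)>0$ such that, for all $N\geq2$,
\begin{equation}\label{eq:A}
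  A_N:=\frac c{\log N}\sum_{n=0}^{N-1}V_n\qquad\text{satisfies}\qquad\E\big[e^{A_N}\big]\leq2.
\end{equation}
\end{lemma}

\begin{proof}
Start the walks from any $\bx\in(\Z^2)^h$. Given $I\neq J$, choose $i\in I\setminus J$ and $j\in J\setminus I$, and condition on all walks other than $S^{(i)}$ and $S^{(j)}$. Up to sign, $X_n^I$ is then a translate of $S^{(i)}_n$ and $X^J_n$ is a translate of $S^{(j)}_n$. These are independent and $\varphi$ is even, so Lemma \ref{lem:phi} gives
\[
  \E_{\bx}\big[\varphi(X^I_n)\,\varphi(X^J_n)\big]\leq\frac C{n+1}.
\]
We can therefore choose $c>0$ so that $\sup_{\bx}\E_{\bx}[A_N]\leq\frac12$ for all $N\geq2$.

The rest is Khas'minskii's argument. With $v_n:=cV_n/\log N\geq0$ and $r\geq1$,
\[
  \frac{\E[A_N^r]}{r!}\leq\sum_{0\leq n_1\leq\dots\leq n_r<N}\E\big[v_{n_1}\cdots v_{n_r}\big]\leq2^{-r}.
\]
For the last inequality, sum over $n_r,n_{r-1},\dots,n_1$ in turn, using that $\E\big[\sum_{n=m}^{N-1}v_n\,\big|\,\cF_m\big]\leq\frac12$ by the Markov property. Summing over $r$ gives \eqref{eq:A}.
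\end{proof}

\section{Factorisation steps and proof of the theorem}\label{sec:proof}

For $\bbeta=(\beta_I)_I$ with all $|\beta_I|\leq b$, set
\[
  \lambda_I:=\frac{\pi\beta_I}{\log N},\qquad
  H_N(\bbeta):=\sum_I\lambda_I\sfL^I_N,\qquad
  \Phi_N(\bbeta):=\prod_I\E\big[e^{\lambda_I\sfL_N^I}\big].
\]
We compare $\E[e^{H_N(\bbeta)}]$ with $\Phi_N(\bbeta)$ in three steps. Section \ref{sec:incr} bounds the increments of the two-body martingales. Section \ref{sec:prod} multiplies these martingales, and Section \ref{sec:final} removes the resulting error. For fixed $N$, all the random variables involved take finitely many values, so they are integrable.

\subsection{The two-body martingales}\label{sec:incr}
Define positive martingales and their relative increments by
\[
  M^I_n:=\E\big[e^{\lambda_I\sfL^I_N}\,\big|\,\cF_n\big]\quad(0\leq n\leq N),\qquad
  \xi^I_n:=\frac{M^I_{n+1}-M_n^I}{M^I_n}\quad(0\leq n<N).
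\]
Note that $\E[\xi^I_n\,|\,\cF_n]=0$.

\begin{lemma}\label{lem:incr}
For $N$ large, every pair $I$ and all $0\leq n<N$,
\[
  |\xi^I_n|\leq\frac C{\log N}\,\varphi(X_n^I).
\]
\end{lemma}

\begin{proof}
We drop the index $I$, put $\sigma:=e^\lambda-1$, and take $z_n$ as in Lemma \ref{lem:two}. Summing the identity $e^{\lambda(\sfL_N-\sfL_{m-1})}-e^{\lambda(\sfL_N-\sfL_m)}=\sigma\ind_{\{X_m=0\}}e^{\lambda(\sfL_N-\sfL_m)}$ over $n<m\leq N$, we obtain
\[
  e^{\lambda\sfL_N}=e^{\lambda\sfL_n}\Big(1+\sigma\sum_{m=n+1}^N\ind_{\{X_m=0\}}\,e^{\lambda(\sfL_N-\sfL_m)}\Big).
\]
Condition on $\cF_{n+1}$ and apply the Markov property at time $m=n+1+k$. This gives
\[
  M_{n+1}=e^{\lambda\sfL_n}\Big(1+\sigma\sum_{k=0}^{N-n-1}q_{2k}(X_{n+1})\,z_{N-n-1-k}\Big).
\]
Let $G_n$ be the same expression with $X_{n+1}$ replaced by $X_n$. Since $X_{n+1}-X_n\in\cD$, Lemma \ref{lem:two} and \eqref{eq:phi} show that $|M_{n+1}-G_n|\leq C|\sigma|e^{\lambda\sfL_n}\varphi(X_n)$. Both $G_n$ and this bound are $\cF_n$-measurable, so conditioning on $\cF_n$ gives the same bound for $|M_n-G_n|$. Hence
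\[
  |M_{n+1}-M_n|\leq\frac C{\log N}\,e^{\lambda\sfL_n}\varphi(X_n).
\]
On the other hand, \eqref{eq:sup} gives $\E[\sfL_N-\sfL_n\,|\,\cF_n]\leq\sum_{k=1}^N\frac1{2k+1}\leq\log N$ for $N\geq3$. By Jensen's inequality, whatever the sign of $\lambda$,
\[
  M_n\geq e^{\lambda\sfL_n}e^{-|\lambda|\log N}\geq e^{-\pi}e^{\lambda\sfL_n}.
\]
The last two displays prove the lemma.
\end{proof}

\subsection{The product martingale}\label{sec:prod}
Recall $A_N$ from \eqref{eq:A}. It does not depend on $\bbeta$.

\begin{proposition}\label{prop:sandwich}
There is a constant $K=K(h,b)>0$ such that, with $\eps:=K/\log N$, for $N$ large and all $\bbeta$ with $\max_I|\beta_I|\leq b$,
\[
  \E\big[e^{H_N(\bbeta)-\eps A_N}\big]\leq\Phi_N(\bbeta)\leq\E\big[e^{H_N(\bbeta)+\eps A_N}\big].
\]
\end{proposition}

\begin{proof}
Let $\Pi_n:=\prod_IM_n^I$, so that $\Pi_0=\Phi_N(\bbeta)$ and $\Pi_N=e^{H_N(\bbeta)}$. Define $\rho_n>-1$ by
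\begin{equation}\label{eq:rho}
  1+\rho_n:=\E\Big[\frac{\Pi_{n+1}}{\Pi_n}\,\Big|\,\cF_n\Big]=\E\Big[\prod_I(1+\xi^I_n)\,\Big|\,\cF_n\Big].
\end{equation}
Then $\Pi_n\prod_{m<n}(1+\rho_m)^{-1}$ is a martingale. Equating its means at times $0$ and $N$ gives
\begin{equation}\label{eq:identity}
  \Phi_N(\bbeta)=\E\Big[\exp\Big(H_N(\bbeta)-\sum_{n=0}^{N-1}\log(1+\rho_n)\Big)\Big].
\end{equation}
Now expand the finite product in \eqref{eq:rho}. The linear terms have conditional mean zero. Every term of higher degree contains a factor $\xi_n^I\xi_n^J$ with $I\neq J$. Its other factors are at most $1$ in absolute value for $N$ large, by Lemma \ref{lem:incr} and the boundedness of $\varphi$. Applying Lemma \ref{lem:incr} to $\xi_n^I$ and $\xi_n^J$, we get
\[
  |\rho_n|\leq\frac{C\,V_n}{(\log N)^2}.
\]
Since $V_n$ is bounded, $|\rho_n|\leq\frac12$ for $N$ large, and then $|\log(1+\rho_n)|\leq2|\rho_n|$. The sum in \eqref{eq:identity} is therefore at most $\frac{2C}{c\log N}A_N$ in absolute value. The claim follows with $K:=2C/c$.
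\end{proof}

\subsection{Final step}\label{sec:final}
We remove the factors $e^{\pm\eps A_N}$ at the cost of replacing $\bbeta$ by $(1\mp\eps)\bbeta$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $b:=\frac{1+\bar\beta}2$, and let $\eps=K/\log N$ be as in Proposition \ref{prop:sandwich}. For $N$ large we have $\eps\leq\frac12$ and $(1+\eps)\bar\beta\leq b$, so the proposition applies to $(1\pm\eps)\bbeta$. Write $H:=H_N(\bbeta)$. H\"older's inequality, Proposition \ref{prop:sandwich} and Lemma \ref{lem:A} give
\[
  \E\big[e^H\big]^{1+\eps}\leq\E\big[e^{(1+\eps)H-\eps A_N}\big]\,\E\big[e^{A_N}\big]^\eps\leq2^\eps\,\Phi_N\big((1+\eps)\bbeta\big)
\]
and
\[
  \Phi_N\big((1-\eps)\bbeta\big)\leq\E\big[e^{(1-\eps)H+\eps A_N}\big]\leq2^\eps\,\E\big[e^H\big]^{1-\eps}.
\]
By Lemma \ref{lem:two}, both numbers $\log\Phi_N\big((1\pm\eps)\bbeta\big)$ equal $-\sum_I\log(1-\beta_I)+O(1/\log N)$. Taking logarithms in the two displays, we conclude that
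\[
  \log\E\big[e^H\big]=-\sum_I\log(1-\beta_I)+O\Big(\frac1{\log N}\Big).
\]
This proves \eqref{eq:main}, and hence \eqref{eq:laplace}.

For \eqref{eq:joint} we use the continuity theorem for moment generating functions \cite{Cu42}: if real random variables $W_N,W$ satisfy $\E[e^{sW_N}]\to\E[e^{sW}]$ for all $s$ in a neighbourhood of $0$, all these expectations being finite, then $W_N\to W$ in distribution. By \eqref{eq:laplace}, it applies to $W_N=\frac\pi{\log N}\sum_{i<j}t_{i,j}\sfL^{(i,j)}_N$ and $W=\sum_{i<j}t_{i,j}Y^{(i,j)}$ for any real numbers $t_{i,j}$. The Cram\'er--Wold device now gives \eqref{eq:joint}.
\end{proof}

\end{document}
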